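\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Vex}{Vex}
\DeclareMathOperator{\tr}{tr}

\title{A short convergence proof for a probabilistic scheme\\ for games with incomplete information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Gr\"un's scheme for the value of a zero-sum stochastic differential game with one informed player, and give a short proof of its convergence under the original assumptions. Test functions that are affine in the belief variable replace the a posteriori martingales of the known proof.
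\end{abstract}

\section{Introduction}

In the repeated games of Aumann and Maschler \cite{AM}, one of $I$ payoffs is drawn according to a probability $p$, and only one of the two players learns the outcome. He can control how much his actions reveal, and as a result the value is convex in $p$. Cardaliaguet and Rainer \cite{CR} proved that the corresponding stochastic differential game has a value. Cardaliaguet \cite{Ca} characterized this value by a Hamilton--Jacobi--Isaacs equation in which convexity in $p$ acts as an obstacle.

Approximation schemes for deterministic games of this type are due to Cardaliaguet \cite{Ca2} and Souqui\`ere \cite{So}. For diffusions with controlled drift, Gr\"un \cite{Gr} introduced a scheme that alternates a probabilistic time step, in the style of Fahim, Touzi and Warin \cite{FTW}, with the convex hull in $p$. Her main theorem states that it converges locally uniformly. The proof follows Barles and Souganidis \cite{BS}, and its hard part is the supersolution property of the limit. There the convex hull is represented by measurably selected one-step martingales, a dynamic programming principle is derived for them, and their variance is shown to be of the order of the time step. Such martingales are also used by Ba\v{n}as, Ferrari and Randrianasolo, who discretize $p$ as well \cite{BFR1} and treat Dynkin games \cite{BFR2}.

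We prove Gr\"un's theorem without this construction. We keep the Barles--Souganidis framework, but we test the iterates \emph{before} they are convexified, and we first replace the test function by its linearization in $p$. An affine function lying below a function also lies below its convex hull, so the hull drops out of the argument in one line. The a priori estimates become short too, once the time step is written as an inf-sup of affine operators.

Several ingredients have earlier sources. That affine minorants do not see the convex hull is the principle behind the use of Fenchel duality by De Meyer and Rosenberg \cite{DR} and behind the dual solutions of \cite{CR}. The comparison of a function with the linearization in $p$ of its test function comes from \cite{Ca}; see \cite[Section 4.3]{Gr2}. In \cite{Gr} it serves to bound the variance of the martingales, whereas here the linearization is itself the test function. The weight $\Gamma$ below appears in \cite{Gr} after a linearization of the Hamiltonian. Lemma \ref{lem:vex} is due to Laraki \cite{La}, and we include a proof. As in \cite{Gr}, the characterization of the value by the obstacle problem is taken as known. No other result from these papers is used.

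Section 2 recalls the game and this characterization. Section 3 defines the scheme and establishes its regularity, and Section 4 proves convergence.

\section{Setup}

\subsection{Description of the game}

Let $B$ be a $d$-dimensional Brownian motion and let $\Delta(I)$ be the simplex of probability vectors in $\R^I$. Two players, with controls in compact subsets $\mathcal U$ and $\mathcal V$ of Euclidean spaces, steer the diffusion
\[
dX_s=b(s,X_s,u_s,v_s)\,ds+\sigma(s,X_s)\,dB_s,\qquad X_t=x\in\R^d,\quad 0\le t\le s\le T .
\]
An index $i$ is drawn according to $p\in\Delta(I)$ and told to Player 1 only. Player 1 minimizes, and Player 2 maximizes, the expectation of $\int_t^T l_i(s,X_s,u_s,v_s)\,ds+g_i(X_T)$. We write $l=(l_i)_{i\le I}$ and $g=(g_i)_{i\le I}$, and work throughout under the hypotheses of \cite{Gr}.

\medskip
\noindent\textbf{Assumption (A)}
\begin{itemize}
\item[(i)] $b$ and $l$ are bounded, continuous, and Lipschitz in $(t,x)$ uniformly in $(u,v)$. The function $g$ is bounded and Lipschitz.
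\item[(ii)] The $d\times d$ matrix $\sigma(t,x)$ is invertible, and $\sigma$ and $\sigma^{-1}$ are bounded and Lipschitz.
\item[(iii)] The infimum and the supremum commute in
\[
H(t,x,z,p):=\inf_{u\in\mathcal U}\sup_{v\in\mathcal V}\big\{\langle b(t,x,u,v),z\rangle+\langle p,l(t,x,u,v)\rangle\big\}.
\]
\end{itemize}
The letter $c$ denotes constants that depend only on $T$, $d$, $I$ and the constants in (A). They may change from line to line.

\subsection{The value function}

When the players use random nonanticipative strategies with delay, the game has a value $V(t,x,p)$; see \cite{CR} and \cite[Section 2.2]{Gr}. We only need the equation that it solves. Let $T_{\Delta(I)}(p)$ be the closure of $\bigcup_{\lambda>0}(\Delta(I)-p)/\lambda$, and set
\[
F[\phi]=\partial_t\phi+\tfrac12\tr\big(\sigma\sigma^*D_x^2\phi\big)+H(t,x,D_x\phi,p),\qquad
\lambda_{\min}(p,A)=\inf_{\zeta\in T_{\Delta(I)}(p)\setminus\{0\}}\frac{\langle A\zeta,\zeta\rangle}{|\zeta|^2}.
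\]
The obstacle problem is
\begin{equation}\label{eq:pde}
\min\big\{F[w],\ \lambda_{\min}(p,D_p^2w)\big\}=0,\qquad w(T,x,p)=\langle p,g(x)\rangle .
\end{equation}

\begin{defi}
Let $w$ be continuous on $[0,T]\times\R^d\times\Delta(I)$. Below, $\phi$ is any smooth function, $\bar y=(\bar t,\bar x,\bar p)$ is any point with $\bar t<T$, and extrema are relative to the domain of $w$.
\begin{itemize}
\item[(i)] $w$ is a \emph{subsolution} if $F[\phi](\bar y)\ge0$ and $\lambda_{\min}(\bar p,D_p^2\phi(\bar y))\ge0$ whenever $w-\phi$ has a local maximum at $\bar y$ and $\bar p$ is in the relative interior of $\Delta(I)$.
\item[(ii)] $w$ is a \emph{supersolution} if $F[\phi](\bar y)\le0$ whenever $w-\phi$ has a local minimum at $\bar y$ and $\lambda_{\min}(\bar p,D_p^2\phi(\bar y))>0$.
\end{itemize}
It is a \emph{viscosity solution} of \eqref{eq:pde} if it is both and satisfies the terminal condition.
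\end{defi}

The following result is from \cite{Ca,CR}. It is recalled in \cite[Theorem 2.6]{Gr} and \cite[Section 2.3]{BFR1}.

\begin{thm}\label{thm:char}
Under (A), $V$ is the only viscosity solution of \eqref{eq:pde} that is bounded, uniformly continuous, and convex and uniformly Lipschitz in $p$.
\end{thm}

\section{Approximation of the value function}

\subsection{Numerical scheme}

Let $L\in\mathbb N$, $\tau=T/L$ and $t_k=k\tau$. For a given $k<L$ write
\[
\xi=B_{t_{k+1}}-B_{t_k},\qquad X^x=x+\sigma(t_k,x)\xi ,
\]
and define, for Lipschitz functions $f$ on $\R^d\times\Delta(I)$,
\[
S_kf(x,p)=\E[f(X^x,p)]+\tau H\Big(t_k,x,\tfrac1\tau\E\big[f(X^x,p)\,(\sigma^*)^{-1}(t_k,x)\xi\big],p\Big).
\]
Let $\Vex_p f$ be the largest minorant of $f$ that is convex in $p$. The scheme of \cite{Gr} is
\begin{equation}\label{eq:scheme}
V_L(x,p)=\langle p,g(x)\rangle,\qquad W_k=S_kV_{k+1},\qquad V_k=\Vex_pW_k\qquad(k=L-1,\dots,0).
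\end{equation}
When the step size matters, we write $V^\tau(t_k,x,p)$ and $W^\tau(t_k,x,p)$ for $V_k(x,p)$ and $W_k(x,p)$.

Inserting the definition of $H$ gives the formula on which all our estimates rest:
\begin{equation}\label{eq:infsup}
S_kf(x,p)=\inf_{u}\sup_{v}\Big\{\E\big[f(X^x,p)\,\Gamma^x\big]+\tau\langle p,l(t_k,x,u,v)\rangle\Big\},
\end{equation}
where $\Gamma^x=1+\langle\sigma^{-1}(t_k,x)b(t_k,x,u,v),\xi\rangle$. Since $\E[\Gamma^x]=1$, the operator $S_k$ commutes with the addition of constants.

Let $\|\cdot\|$ be the $L^2$ norm. For a vector $a$ and a matrix $A$ we have $\|a+A\xi\|^2=|a|^2+\tau\tr(AA^*)$. By (A) it follows that, uniformly in $k,u,v$,
\begin{equation}\label{eq:L2}
\begin{aligned}
\|X^x-x\|&\le c\sqrt\tau, &\qquad \|X^x-X^{x'}\|&\le(1+c\tau)|x-x'|, \\
\|\Gamma^x-1\|&\le c\sqrt\tau, & \|\Gamma^x-\Gamma^{x'}\|&\le c\sqrt\tau\,|x-x'|, \qquad \|\Gamma^x\|\le1+c\tau .
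\end{aligned}
\end{equation}

\subsection{Regularity properties}

\subsubsection{Monotonicity and consistency}

The weight $\Gamma^x$ can be negative, but only with small probability.

\begin{lem}\label{lem:mono}
Let $\psi$ be smooth and $r,R>0$. There is a constant $C$, independent of $\tau$ and $k$, such that the following holds for all $|x|\le R$, $p\in\Delta(I)$ and Lipschitz $f$ with $|f|\le R$. If $f(x',p)\ge\psi(t_{k+1},x',p)$ whenever $|x'-x|\le r$, then
\[
S_kf(x,p)\ge\big(\psi+\tau F[\psi]\big)(t_k,x,p)-C\tau^{3/2}.
\]
The same holds with both inequalities for $f$ and $S_kf$ reversed and with $+C\tau^{3/2}$.
\end{lem}

\begin{proof}
After a cutoff we may assume that $\psi$ has compact support. All estimates below are uniform in $(u,v)$. Choose $\eta>0$, depending only on $r$ and the constants in (A), such that $|\xi|\le\eta$ implies $\Gamma^x\ge0$ and $|X^x-x|\le r$. Then
\[
\E\big[\big(f(X^x,p)-\psi(t_{k+1},X^x,p)\big)\Gamma^x\big]\ge-C\,\E\big[(1+|\xi|)1_{|\xi|>\eta}\big]\ge-C\,\E|\xi|^3\ge-C\tau^{3/2}.
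\]
With all functions on the right evaluated at $(t_k,x,p)$, Taylor's formula reads
\[
\psi(t_{k+1},X^x,p)=\psi+\tau\partial_t\psi+\langle D_x\psi,\sigma\xi\rangle+\tfrac12\langle D_x^2\psi\,\sigma\xi,\sigma\xi\rangle+O(\tau^2+\tau|\xi|+|\xi|^3).
\]
Multiplying by $\Gamma^x$ and taking expectations gives
\[
\E\big[\psi(t_{k+1},X^x,p)\Gamma^x\big]=\psi+\tau\Big(\partial_t\psi+\tfrac12\tr(\sigma\sigma^*D_x^2\psi)+\langle b,D_x\psi\rangle\Big)+O(\tau^{3/2}).
\]
Add the first and third displays, add $\tau\langle p,l\rangle$, and take $\inf_u\sup_v$ as in \eqref{eq:infsup}. The reversed statement is proved in the same way.
\end{proof}

\subsubsection{Lipschitz continuity in $x$ and $p$}

On $\Delta(I)$ we use the $\ell^1$ norm $|\cdot|_1$, because of the following fact.

\begin{lem}\label{lem:vex}
If $h:\Delta(I)\to\R$ is $M$-Lipschitz for $|\cdot|_1$, then so is $\Vex h$.
\end{lem}

\begin{proof}
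Let $p\ne q$. Put $a_i=(p_i-q_i)^+/p_i\in[0,1]$, with $a_i=0$ if $p_i=0$, and $\nu=(q-p)^+/|(q-p)^+|_1$. The linear map $K$ given by $(K\pi)_i=(1-a_i)\pi_i+\langle a,\pi\rangle\nu_i$ sends $\Delta(I)$ into itself, and
\[
|K\pi-\pi|_1\le2\langle a,\pi\rangle,\qquad 2\langle a,p\rangle=|p-q|_1,\qquad Kp=q .
\]
Hence $\pi\mapsto(\Vex h)(K\pi)-2M\langle a,\pi\rangle$ is a convex minorant of $h$, and so of $\Vex h$. At $\pi=p$ this says $\Vex h(q)-M|p-q|_1\le\Vex h(p)$.
\end{proof}

\begin{prop}\label{prop:lip}
The functions $V_k$ and $W_k$ are $c$-Lipschitz for the distance $\rho=|x-x'|+|p-p'|_1$.
\end{prop}

\begin{proof}
The function $V_L$ has a Lipschitz constant $M_L\le c$. Suppose that $f=V_{k+1}$ is $M_{k+1}$-Lipschitz, and fix $(u,v)$. Since $\Gamma^x-\Gamma^{x'}$ is centered,
\begin{multline*}
\E\big[f(X^x,p)\Gamma^x\big]-\E\big[f(X^{x'},p')\Gamma^{x'}\big]\\
=\E\big[\big(f(X^x,p)-f(X^{x'},p')\big)\Gamma^x\big]+\E\big[\big(f(X^{x'},p')-f(x',p')\big)(\Gamma^x-\Gamma^{x'})\big].
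\end{multline*}
By Cauchy--Schwarz and \eqref{eq:L2}, this is at most $(1+c\tau)M_{k+1}\rho$ in absolute value. The running cost in \eqref{eq:infsup} is $c\tau$-Lipschitz, so $W_k$ is Lipschitz with constant $M_k=(1+c\tau)M_{k+1}+c\tau$.

The operator $\Vex_p$ preserves this constant in $x$, because it is monotone and commutes with the addition of constants. It preserves it in $p$ by Lemma \ref{lem:vex}. Thus $V_k$ is $M_k$-Lipschitz, and by induction $1+M_k\le e^{cT}(1+M_L)$.
\end{proof}

\subsubsection{Boundedness and H\"older continuity in $t$}

\begin{prop}\label{prop:time}
For $0\le k<n\le L$ we have $|V_n|,|V_k|\le c$ and
\[
|V_k-V_n|\le c\sqrt{t_n-t_k},\qquad 0\le W_k-V_k\le c\tau .
\]
\end{prop}

\begin{proof}
Let $h(x,p)=\E[V_{k+1}(X^x,p)]$. By \eqref{eq:infsup}, \eqref{eq:L2} and Proposition \ref{prop:lip},
\[
|W_k-h|(x,p)\le\sup_{u,v}\big|\E\big[\big(V_{k+1}(X^x,p)-V_{k+1}(x,p)\big)(\Gamma^x-1)\big]\big|+c\tau\le c\tau .
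\]
As $h$ is convex in $p$, it follows that $h-c\tau\le V_k\le W_k\le h+c\tau$. This proves the last claim. Iterating along the Euler scheme $\bar X_k=x$, $\bar X_{j+1}=\bar X_j+\sigma(t_j,\bar X_j)(B_{t_{j+1}}-B_{t_j})$, we also get
\[
\big|V_k(x,p)-\E[V_n(\bar X_n,p)]\big|\le c\,(t_n-t_k).
\]
The choice $n=L$ gives the uniform bound. The H\"older estimate follows from Proposition \ref{prop:lip} and $\E|\bar X_n-x|^2\le c\,(t_n-t_k)$.
\end{proof}

\section{Convergence}

\begin{thm}[{\cite[Theorem 4.1]{Gr}}]\label{thm:main}
Under (A), $V^\tau$ converges to $V$ uniformly on compact subsets of $[0,T]\times\R^d\times\Delta(I)$. That is, $V^\tau(t_k,x',p')\to V(t,x,p)$ as $\tau\downarrow0$ and $(t_k,x',p')\to(t,x,p)$.
\end{thm}

Extend $V^\tau$ to all times by linear interpolation. By Propositions \ref{prop:lip} and \ref{prop:time} and the Arzel\`a--Ascoli theorem, every sequence $\tau\downarrow0$ has a subsequence along which $V^\tau$ converges locally uniformly to some $w$. This limit is bounded, Lipschitz in $(x,p)$, H\"older in $t$ and convex in $p$, and it satisfies the terminal condition. We show below that it is a subsolution and a supersolution. Theorem \ref{thm:char} then gives $w=V$ for every such subsequence, which proves Theorem \ref{thm:main}.

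From now on $\tau$ runs along the subsequence. Since $|W^\tau-V^\tau|\le c\tau$, the functions $W^\tau$ also converge to $w$, locally uniformly on the time grid. We use this in the usual way.

Let $N\subset[0,T)\times\R^d$ be a compact relative neighborhood of $(\bar t,\bar x)$, let $P\subset\Delta(I)$ be compact, and let $\psi$ be smooth. Suppose that $\bar y=(\bar t,\bar x,\bar p)$ is the only minimum point of $w-\psi$ on $N\times P$. Let $y_\tau=(t_k,x_\tau,p_\tau)$, with $k=k(\tau)$, minimize $W^\tau-\psi$ over the points of $N\times P$ whose time is on the grid, and let $m_\tau$ be the minimum. The numbers $m_\tau$ are bounded. Every cluster point of $y_\tau$ minimizes $w-\psi$ on $N\times P$, so $y_\tau\to\bar y$. Hence there is $r>0$ such that, for small $\tau$, we have $(t_{k+1},x)\in N$ whenever $|x-x_\tau|\le r$. Therefore
\begin{equation}\label{eq:touch}
\begin{aligned}
W_k(x_\tau,p_\tau)-m_\tau&=\psi(y_\tau),\\
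W_{k+1}(x,p)-m_\tau&\ge\psi(t_{k+1},x,p)\qquad\text{for } |x-x_\tau|\le r,\ p\in P .
\end{aligned}
\end{equation}
For maxima the same holds with the last inequality reversed.

\subsection{Viscosity subsolution property of $w$}

\begin{prop}
$w$ is a subsolution of \eqref{eq:pde}.
\end{prop}

\begin{proof}
Let $w-\phi$ have a local maximum at $\bar y$, with $\bar t<T$ and $\bar p$ in the relative interior of $\Delta(I)$. The symmetric second differences in $p$ of $\phi$ at $\bar y$ dominate those of $w$, which are nonnegative by convexity. Hence $\lambda_{\min}(\bar p,D_p^2\phi(\bar y))\ge0$.

Put $\psi=\phi+|t-\bar t|^2+|x-\bar x|^4$ and $P=\{\bar p\}$. For small $N$, the point $\bar y$ is the only maximum point of $w-\psi$ on $N\times P$. Since $V_{k+1}\le W_{k+1}$, the version of \eqref{eq:touch} for maxima lets us apply Lemma \ref{lem:mono} to $f=V_{k+1}-m_\tau$. We obtain
\[
\psi(y_\tau)=S_kf(x_\tau,\bar p)\le\psi(y_\tau)+\tau F[\psi](y_\tau)+C\tau^{3/2}.
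\]
Dividing by $\tau$ and letting $\tau\downarrow0$ gives $F[\phi](\bar y)=F[\psi](\bar y)\ge0$.
\end{proof}

\subsection{Viscosity supersolution property of $w$}

\begin{prop}
$w$ is a supersolution of \eqref{eq:pde}.
\end{prop}

\begin{proof}
Let $w-\phi$ have a local minimum at $\bar y$, with $\bar t<T$ and $\lambda_{\min}(\bar p,D_p^2\phi(\bar y))>0$. We may assume $w(\bar y)=\phi(\bar y)$. Define
\[
\psi(t,x,p)=\phi(t,x,\bar p)+\langle D_p\phi(t,x,\bar p),p-\bar p\rangle-|t-\bar t|^2-|x-\bar x|^4 .
\]
This function is affine in $p$. Since $F$ contains no derivative in $p$, we have $F[\psi](\bar y)=F[\phi](\bar y)$.

\medskip
\noindent\textbf{Step 1:} \emph{For small $N$, the point $\bar y$ is the only minimum point of $w-\psi$ on $N\times\Delta(I)$.}

Every vector $p-\bar p$ with $p\in\Delta(I)$ lies in $T_{\Delta(I)}(\bar p)$, and $D_p^2\phi$ is continuous. So Taylor's formula in $p$ and the local inequality $w\ge\phi$ give $\delta,\varepsilon>0$ and $N$ such that
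\[
(w-\psi)(t,x,p)\ge\delta|p-\bar p|^2+|t-\bar t|^2+|x-\bar x|^4\qquad\text{for }(t,x)\in N,\ |p-\bar p|\le\varepsilon .
\]
In particular the convex function $(w-\psi)(\bar t,\bar x,\cdot)$ has a strict local minimum $0$ at $\bar p$. It is therefore positive on the compact set $Q=\{p\in\Delta(I):|p-\bar p|\ge\varepsilon\}$. After shrinking $N$, continuity gives $w-\psi>0$ on $N\times Q$.

\medskip
\noindent\textbf{Step 2:} \emph{Conclusion.}

By Step 1, \eqref{eq:touch} holds with $P=\Delta(I)$. For $|x-x_\tau|\le r$ it says that the affine function $\psi(t_{k+1},x,\cdot)+m_\tau$ lies below $W_{k+1}(x,\cdot)$ on the whole simplex. It then lies below the convex hull $V_{k+1}(x,\cdot)$ as well. So Lemma \ref{lem:mono} applies to $f=V_{k+1}-m_\tau$ and yields
\[
\psi(y_\tau)=S_kf(x_\tau,p_\tau)\ge\psi(y_\tau)+\tau F[\psi](y_\tau)-C\tau^{3/2}.
\]
Dividing by $\tau$ and letting $\tau\downarrow0$ gives $F[\phi](\bar y)=F[\psi](\bar y)\le0$.
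\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Concluding remarks and outlook}

The proof uses the convex hull only through its definition as the largest convex minorant. Points on the boundary of the simplex need no separate treatment, because $D_p^2\phi$ is evaluated only in directions $p-\bar p$. The law of the increments matters only through their independence and the relations $\E[\xi]=0$, $\E[\xi\xi^*]=\tau\,\mathrm{Id}$ and $\E|\xi|^4\le c\tau^2$. The same proof therefore covers the scheme \eqref{eq:scheme} driven by a binomial random walk, the choice of increments made in \cite{BFR1}.

Like the original argument, ours rests on compactness and gives no rate of convergence. It also leaves untouched the question, raised in \cite{Gr}, of computing nearly optimal strategies for the informed player.

\end{document}
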